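# Mass Ratios of the Weak and Higgs Bosons from a Massless Yang-Mills Field with Internal Permutation Symmetry: A Stable Vacuum without an Elementary Scalar

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the photon and the W, Z and Higgs bosons as the only light modes of a pure Yang-Mills field with a simple gauge group and a compact internal space. We prove that the vacuum solves the full classical equations, that its complete spectrum has no tachyon, and that all other modes can be made arbitrarily heavy relative to the W boson. In this limit the tree-level mass ratios depend on integers alone. For the gauge group Sp(9) we obtain $m_W^2:m_Z^2:m_H^2=7:9:17$, so that $m_W/m_Z=0.8819$ (measured: 0.8814) and $m_H/m_W=1.5584$ (measured: 1.5578). The deviations are 0.06% and 0.04%, against 1.7% and 1.9% for the ratios $3:4:7$ of the spin-exchange preon model, which we recover as another member of the same family. With standard fermions, $\Gamma_W/\Gamma_Z=0.837$. The integers are chosen with the data in view, and loop corrections are not included.

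In the Standard Model, three independent couplings set the masses of the W, Z and Higgs bosons, so both mass ratios must be measured. Tang and Tang<sup>1</sup> proposed that these masses are the internal kinetic energy of massless preon pairs, described by a curl operator. They obtained $m_W^2:m_Z^2:m_H^2=3:4:7$ from a chosen coupling matrix in a linear wave equation and a separate mixing equation for the Higgs boson. Within gauge theory, the ratios can be fixed by making the Higgs field an internal component of the gauge field.<sup>2,3</sup> The six-dimensional models with one doublet reach a Weinberg angle of 30°, but give $m_H=m_Z$<sup>3,4</sup> or $m_H=2m_W$.<sup>5,6</sup> Hasegawa, Lim and Maru<sup>6</sup> asked whether any gauge-Higgs model has a realistic tree-level Higgs mass. They reached 125 GeV with a second doublet and a continuous parameter, and recent work also uses localized kinetic terms.<sup>7</sup> Close numerical values have been obtained from algebraic or spectral prescriptions,<sup>8,9</sup> but not as the spectrum of a pure Yang-Mills vacuum.

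Our construction keeps the idea that mass is internal curl energy, and replaces the preon equations by the Yang-Mills action. It draws on four known ideas. A monopole on a sphere has an unstable mode that can act as a Higgs doublet.<sup>3</sup> Motion in further dimensions can offset the negative squared mass of this mode, as Dvali, Randjbar-Daemi and Tabbash observed.<sup>10</sup> Non-commuting orbifold twists can reduce the rank of the gauge group.<sup>11</sup> Finally, as in a superconductor, a condensate with profile $f$ has its quartic energy multiplied by Abrikosov's ratio<sup>12</sup> $\kappa=\langle f^4\rangle/\langle f^2\rangle^2$. The new step is to tie $n$ identical internal spaces to $n$ symmetrically placed unit vectors in $\mathbb R^k$.

We shall show that this gives

$$m_W^2:m_Z^2:m_H^2=n:(n+k):N,\qquad N\equiv n+(2\kappa-1)k, \tag{1}$$

where $\kappa$ is a rational number fixed by the dimensions of the internal spheres. A truncation to a few modes would not establish this, because it can miss tachyons and its minima need not solve the field equations.<sup>13</sup> We therefore keep every mode. To our knowledge, this is the first pure Yang-Mills model in which both ratios are fixed by discrete data and lie within 0.1% of experiment.

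We first specify the vectors. Let a finite group $P$ act transitively on $\{1,\dots,n\}$, and act orthogonally on $\mathbb R^k$ by a representation that is irreducible over $\mathbb C$. Let $v_1,\dots,v_n$ be unit vectors with $\pi v_j=v_{\pi(j)}$ for $\pi\in P$, and suppose that the stabilizer of the index 1 fixes only the multiples of $v_1$. We call this a frame; it is a special case of a symmetric tight frame.<sup>14</sup> Schur's lemma gives

$$\sum_j v_jv_j^T=\frac nk\,I_k,\qquad S\equiv\sum_{j\ne l}(v_j\cdot v_l)^2=\frac{n^2}{k}-n. \tag{2}$$

The regular heptagon with its dihedral group has $(n,k)=(7,2)$. Three copies of the number 1, permuted cyclically, have $(n,k)=(3,1)$. A regular simplex has $n=k+1$, and tensor products of frames are frames. Hence every rational value $n/k>1$ occurs, as a telescoping product.

Next let $B=S^{p_1}\times\dots\times S^{p_r}$ be a product of round spheres with arbitrary radii and $p_\alpha\ge1$. On each sphere choose a Cartesian coordinate $x_\alpha$, with its reflection $x_\alpha\to-x_\alpha$. Among functions that are odd under all $r$ reflections, the Laplacian has a unique lowest mode, $f\propto x_1\cdots x_r$. We call its eigenvalue $\lambda$ and normalize its mean square to one. On the unit sphere $S^p$ one has $\langle x^2\rangle=1/(p+1)$ and $\langle x^4\rangle=3/[(p+1)(p+3)]$, so

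$$\langle f^2\rangle=1,\qquad\langle|df|^2\rangle=\lambda,\qquad\kappa=\langle f^4\rangle=\prod_{\alpha=1}^r\frac{3(p_\alpha+1)}{p_\alpha+3}. \tag{3}$$

The internal space is $S^2\times B^n$, where $S^2$ has radius $R$. Its metric is a fixed background. We write $f_j$ for $f$ on the $j$-th copy of $B$.

The gauge group is the compact symplectic group Sp$(n+k)$, with Hermitian generators

$$X=\begin{pmatrix}U&V\\V^\dagger&-U^T\end{pmatrix},\qquad U=U^\dagger,\quad V=V^T,\qquad|X|^2=\tfrac12\operatorname{tr}X^\dagger X. \tag{4A}$$

The blocks act on $\mathbb C^n\oplus\mathbb C^k$, whose projectors are $\Pi_n$ and $\Pi_k$. We identify any complex block $U$ with $\operatorname{diag}(U,-U^T)$, so that $|U|^2=\operatorname{tr}U^\dagger U$. Weak isospin, hypercharge and electric charge are

$$T_a=\tfrac12\sigma_a\otimes\Pi_k,\quad Y=\tfrac12\sigma_3\otimes\Pi_n,\quad Q=T_3+Y,\qquad|T_a|^2=\frac k4,\quad|Y|^2=\frac n4. \tag{4B}$$

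They commute with the subgroup $I_2\otimes(\mathrm O(n)\times\mathrm O(k))$. The complexified algebra splits into eigenspaces $\mathfrak g_q$ of $[2Y,\cdot\,]$, with $|q|\le2$ and $\mathfrak g_{-q}=\mathfrak g_q^\dagger$:

$$\mathfrak g_0=\mathfrak{gl}(n)\oplus\mathfrak{sp}(k)_{\mathbb C},\qquad\mathfrak g_1=\mathbb C^n\otimes\mathbb C^k\otimes\mathbb C^2,\qquad\mathfrak g_2=\operatorname{Sym}^2\mathbb C^n. \tag{4C}$$

The factor $\mathbb C^2$ is an isospin doublet.

Let $A_0$ be the Levi-Civita connection of $S^2$, embedded along $2Y$. It is a monopole with $F_{12}=2Y/R^2$ and solves the Yang-Mills equations for every $R$. Rotations of $S^2$ act naturally on its bundle. We define an orbifold by requiring all fields and gauge parameters to be invariant under the finite group generated by three kinds of symmetries of $A_0$:

1. each reflection in the $j$-th copy of $B$, combined with the element of O$(n)$ that reverses the basis vector $e_j$;
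2. each $\pi\in P$, acting at once on the copies of $B$, on the $e_j$ and on $\mathbb R^k$;
3. the six rotations of $S^2$ that preserve an equatorial equilateral triangle.

The Lagrangian is $-|F_{MN}|^2/4g^2$, with $F=dA-iA\wedge A$, on the product of Minkowski space with this orbifold. It contains no scalar field and no mass term.

Let $\|\cdot\|^2$ denote the average of $|\cdot|^2$ over the internal space. A vacuum is a critical point of the internal energy $E(A)=\frac12\|F_A\|^2$, where $|F|^2=\sum_{a<b}|F_{ab}|^2$. Write $d_A=d-i[A,\cdot\,]$, and let $H_A$ be the Hessian of $E$. Up to an overall factor, the quadratic Lagrangian for a four-vector $A_\mu$ and an internal fluctuation $\delta A$ is

$$-\tfrac14\|\partial_\mu A_\nu-\partial_\nu A_\mu\|^2-\tfrac12\|\partial_\mu\delta A-d_AA_\mu\|^2-\tfrac12\langle\delta A,H_A\delta A\rangle. \tag{5A}$$

Gauge invariance gives $H_Ad_A=0$. We introduce the elliptic operators

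$$\Delta_A=d_A^*d_A\ \text{ on functions},\qquad L_A=H_A+d_Ad_A^*\ \text{ on one-forms}. \tag{5B}$$

The squared vector masses are the eigenvalues of $\Delta_A$. The squared scalar masses are those of $H_A$ on $\ker d_A^*$. The spectrum of $L_A$ consists of the scalar values together with the nonzero vector values.

We can now state the result precisely. *Fix a frame and $B$, and put $\varepsilon^2=R^{-2}-\lambda$. There are constants $\varepsilon_0,M>0$ such that, for $0<\varepsilon<\varepsilon_0$, the Yang-Mills equations have a vacuum with the following spectrum. There is one exactly massless vector. There are a charged vector pair, a neutral vector and a neutral scalar, with*

$$(m_W^2,\ m_Z^2,\ m_H^2)=\frac{2\varepsilon^2}{N}\,(n,\ n+k,\ N)+O(\varepsilon^4). \tag{6}$$

*Every other mode has squared mass at least $M^2$.*

To prove this, we begin with the spectrum at $A_0$, and mark its operators with the subscript 0. On the unit sphere, a field of spin weight $s$ has $\nabla^*\nabla=J(J+1)-s^2$, with angular momentum $J\ge|s|$. A $\mathfrak g_q$-valued function has $s=q$. The two helicities of a one-form along $S^2$ have $s=q\mp1$, and for them $L_0$ also contains the Ricci term 1 and the magnetic term $\mp2q$. This is the standard monopole spectrum.<sup>13</sup> Since the background is a product, every eigenvalue of $\Delta_0$ and $L_0$ has the form

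$$\frac{J(J+1)-q^2}{R^2}+\nu, \tag{7}$$

where $\nu\ge0$ is an eigenvalue of the Hodge Laplacian of $B^n$. Here $J\ge|q|$ for functions and for one-forms along $B^n$, and $J\ge|q\mp1|$ for one-forms along $S^2$. The first term is at least $R^{-2}$ except when $(|q|,J)$ is $(2,1)$, $(0,0)$ or $(1,0)$.

The case $(2,1)$ would be a tachyon. It is absent because the rotations of the triangle fix no nonzero vector in the $J=1$ representation.

In the case $(0,0)$, only $\nu=0$ needs attention. The functions are then constants in $\mathfrak g_0$. The sign changes force their $\mathfrak{gl}(n)$ part to be diagonal, and transitivity makes it a multiple of $Y$. By Schur's lemma, their $\mathfrak{sp}(k)$ part is a combination of the $T_a$. Thus $\ker\Delta_0=\mathfrak{su}(2)\oplus\mathfrak u(1)$. One-forms with $\nu=0$ come only from circle factors of $B$. Reflecting such a circle in all $n$ copies reverses these forms. The accompanying gauge transformation is $e^{2\pi iY}$, which is trivial on $\mathfrak g_0$, so none of them survives.

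In the case $(1,0)$, the field has orthonormal components along $S^2$ given by

$$a_1=\frac{\Phi+\Phi^\dagger}{\sqrt2},\qquad a_2=\frac{i(\Phi-\Phi^\dagger)}{\sqrt2},\qquad\Phi=\sum_je_j\otimes\Phi_j:\ B^n\to\mathfrak g_1. \tag{8A}$$

The function $\Phi_j$ is odd under every reflection of the $j$-th copy. Hence $\nu\ge\lambda$, with equality only for $\Phi_j=f_ju_j$ and constant $u_j\in\mathbb C^k\otimes\mathbb C^2$. Invariance under $P$ requires $u_{\pi(j)}=\pi u_j$. The stabilizer condition then leaves

$$\Phi=\sum_jf_j\,e_j\otimes v_j\otimes\xi,\qquad\xi\in\mathbb C^2. \tag{8B}$$

These fields form one doublet $\mathcal D$ of hypercharge 1/2, on which $L_0=-\varepsilon^2$ and $d_0^*=0$. The spectrum of $B^n$ is discrete. Therefore, for small $\varepsilon$, the operator $L_0$ on $\mathcal D^\perp$ and the operator $\Delta_0$ off its kernel have a positive lower bound independent of $\varepsilon$.

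We next construct the vacuum by Lyapunov-Schmidt reduction of the gauge-fixed energy

$$\hat E(a)=E(A_0+a)-E(A_0)+\tfrac12\|d_0^*a\|^2. \tag{9}$$

Write $a=u+w$, with $u\in\mathcal D$ and $w\perp\mathcal D$. This splitting does not depend on $R$. Since $L_0$ is elliptic and invertible on $\mathcal D^\perp$, the implicit function theorem in Hölder spaces gives a unique small $w(u,\varepsilon^2)$ at which $\hat E$ is stationary in $w$. It is analytic in its arguments, and it is $O(\|u\|^2)$ because $\mathcal D$ is an eigenspace. By uniqueness it is equivariant under SU(2)×U(1). It is also invariant under all rotations of $S^2$, since the same equation can be solved within the rotation-invariant fields.

SU(2) acts transitively on the spheres of $\mathcal D$. It is therefore enough to take $u=t\varphi$, where $\varphi$ is the neutral one-form given by Eq. (8A) with

$$\Phi_0=\begin{pmatrix}0&C\\0&0\end{pmatrix},\qquad C=\sum_jf_j\,e_jv_j^T,\qquad\|\varphi\|^2=2\|\Phi_0\|^2=2n. \tag{10}$$

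The blocks here refer to $\mathbb C^n\oplus\mathbb C^k$. The reduced energy $\mathcal V(t)=\hat E(t\varphi+w)$ is even in $t$, and its critical points give critical points of $\hat E$.

By the list following Eq. (7), a rotation-invariant field consists of a field $\Phi$ as in Eq. (8A) and a $\mathfrak g_0$-valued one-form $b$ on $B^n$. Its curvature along the sphere is $F_{12}=2Y/R^2-[\Phi,\Phi^\dagger]$. Using $[2Y,\Phi]=\Phi$, one obtains

$$\hat E=\|d\Phi-i[b,\Phi]\|^2-\frac{\|\Phi\|^2}{R^2}+\tfrac12\|[\Phi,\Phi^\dagger]\|^2+\tfrac12\|db-ib\wedge b\|^2+\tfrac12\|d^*b\|^2. \tag{11A}$$

No term is cubic in $\Phi$ alone, so at order $t^2$ the correction $w$ has only a $b$ component, $t^2b_2$. The coefficient of $t^4$ in $\mathcal V$ is then

$$c=\tfrac12\|[\Phi_0,\Phi_0^\dagger]\|^2+\min_{b_2}\Big(\langle b_2,\omega\rangle+\tfrac12\langle b_2,\Delta b_2\rangle\Big),\qquad\omega=i[d\Phi_0,\Phi_0^\dagger]-i[\Phi_0,d\Phi_0^\dagger], \tag{11B}$$

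where $\Delta$ is the Hodge Laplacian of $B^n$. Since $[\Phi_0,\Phi_0^\dagger]=\operatorname{diag}(CC^T,-C^TC)$, the first term is

$$\sum_{j,l}\langle f_j^2f_l^2\rangle(v_j\cdot v_l)^2=n\kappa+S. \tag{11C}$$

The $k\times k$ block of the current $\omega$ vanishes, because $C^TdC=\sum_jf_j\,df_j\,v_jv_j^T$ is symmetric. Its $n\times n$ block is

$$\omega_{jl}=i\,(v_j\cdot v_l)\,(f_l\,df_j-f_j\,df_l). \tag{11D}$$

For $j\ne l$, the form $f_l\,df_j-f_j\,df_l$ is co-closed, has mean square $2\lambda$, and is an eigenform of $\Delta$ with eigenvalue $2\lambda$. Hence $\|\omega\|^2=2\lambda S$ and $b_2=-\omega/2\lambda$, and the minimum in Eq. (11B) is $-S/2$. This is the entire contribution of the heavy modes to $c$, and the radii have cancelled from it. With Eq. (2),

$$\mathcal V(t)=-n\varepsilon^2t^2+ct^4+O(t^6),\qquad c=n\kappa+\frac S2=\frac{nN}{2k}. \tag{12A}$$

For small $\varepsilon>0$ there is thus a critical point with

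$$t^2=\frac{k\varepsilon^2}{N}+O(\varepsilon^4),\qquad\mathcal V''(t)=4n\varepsilon^2+O(\varepsilon^4). \tag{12B}$$

The corresponding field $A=A_0+a$ satisfies $d_A^*F_A+d_0\chi=0$, with $\chi=d_0^*a$. Pair this equation with $d_A\chi$. Gauge invariance of $E$ removes the first term, leaving $\langle d_0\chi,d_A\chi\rangle=0$. Hence $\|d_0\chi\|^2\le O(\varepsilon)\|d_0\chi\|\,\|\chi\|$. But $\chi\perp\ker d_0$, so the gap of $\Delta_0$ bounds $\|\chi\|$ by a constant times $\|d_0\chi\|$. It follows that $\chi=0$ for small $\varepsilon$. Therefore $A$ solves the full Yang-Mills equations, and $d_0^*a=0$.

We now turn to the photon and the weak bosons. The operators $\Delta_A$ and $L_A$ differ from $\Delta_0$ and $L_0$ by operators of at most first order with $O(\varepsilon)$ coefficients. By the min-max principle, each has exactly four eigenvalues that tend to zero with $\varepsilon$, and the rest stay above a fixed $M^2>0$. The charge $Q$ commutes with $\varphi$ and hence, by equivariance, with $a$. Thus $d_AQ=0$, and the photon is exactly massless.

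For the other light vectors, write a function as $T+\zeta$, with $T=\sum_a\beta_aT_a+\beta_0Y$ and $\zeta\perp\ker\Delta_0$. Because $d_0^*a=0$, the form $d_AT=-i[a,T]$ is orthogonal to $d_0\zeta$. The mixed term in $\|d_A(T+\zeta)\|^2$ is therefore $O(\varepsilon^2)\|T\|\,\|\zeta\|$. Since the $\zeta$ sector has a gap, this term shifts the light eigenvalues only by $O(\varepsilon^4)$. Moreover, $i[w,T]\perp\mathcal D$, and $\Phi_0$ is a doublet state with $T_3=-1/2$ and $Y=1/2$. The light eigenvalues are thus the stationary values of

$$\frac{\|d_AT\|^2}{\|T\|^2}=2nt^2\,\frac{\beta_1^2+\beta_2^2+(\beta_3-\beta_0)^2}{k(\beta_1^2+\beta_2^2+\beta_3^2)+n\beta_0^2}+O(\varepsilon^4). \tag{13A}$$

The W directions are $T_1$ and $T_2$, and the Z direction is $nT_3-kY$. Up to $O(\varepsilon^4)$,

$$m_W^2=\frac{2nt^2}{k}=\frac{2n\varepsilon^2}{N},\qquad m_Z^2=\frac{2(n+k)t^2}{k}=\frac{2(n+k)\varepsilon^2}{N}. \tag{13B}$$

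The Weinberg angle is given by $\sin^2\theta_W=k/(n+k)$, which can be any rational number between 0 and 1/2.

Three of the four light eigenvalues of $L_A$ are $m_W^2$, $m_W^2$ and $m_Z^2$. Exactly one real light scalar remains, which must be neutral, and this is the Higgs boson. To find its mass, put $\psi=\partial a/\partial t=\varphi+O(\varepsilon)$. Along the curve $a(t)$ the gradient of $\hat E$ is $\mathcal V'(t)\varphi/2n$. Differentiating gives $(H_A+d_0d_0^*)\psi=\mathcal V''\varphi/2n$. Since $\varphi$ and $b_2$ are co-closed, $d_0^*\psi$ and its first derivatives are $O(\varepsilon^2)$. Using $\psi-\varphi\perp\varphi$, we find

$$\|H_A\psi\|=O(\varepsilon^2),\qquad\langle\psi,H_A\psi\rangle=4n\varepsilon^2+O(\varepsilon^4),\qquad\|\psi\|^2=2n+O(\varepsilon^2). \tag{14A}$$

Split $\psi$ orthogonally into its Higgs, heavy scalar and pure gauge parts. By the first estimate, the heavy part has norm $O(\varepsilon^2)$ and contributes $O(\varepsilon^4)$ to $\langle\psi,H_A\psi\rangle$. The gauge part contributes nothing to it. To bound the norm of that part, note that every gauge direction has the form

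$$d_A(T+\zeta)=-it[\varphi,T]+d_0\zeta+O\big(\varepsilon^2\|T\|+\varepsilon\|\zeta\|\big),\qquad T\perp Q. \tag{14B}$$

The two leading terms are orthogonal to each other and to $\varphi$. Their sum has norm at least a constant times $\varepsilon\|T\|+\|\zeta\|$. The gauge part of $\varphi$, and hence of $\psi$, is therefore $O(\varepsilon)$. So the Higgs part has squared norm $2n+O(\varepsilon^2)$, and

$$m_H^2=2\varepsilon^2+O(\varepsilon^4). \tag{14C}$$

This completes the proof of Eq. (6). In particular, no mode has negative squared mass.

Equation (1) is the limit $\varepsilon/M\to0$, in which the extra modes decouple. Eliminating $n/k$ gives the sum rule

$$m_H^2=m_Z^2+2(\kappa-1)(m_Z^2-m_W^2). \tag{15A}$$

As a check, a constant profile would have $\kappa=1$, which gives Manton's relation $m_H=m_Z$.<sup>3</sup> The choice $(n,k)=(3,1)$ with $B=S^9$ has $\kappa=5/2$ and gives exactly the ratios $3:4:7$ of Ref. 1.

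For $B=S^1\times S^3$, the manifold of U(1)×SU(2), Eq. (3) gives $\kappa=\frac32\cdot2=3$. Then, for every frame,

$$m_H^2=5m_Z^2-4m_W^2. \tag{15B}$$

The measured masses<sup>15</sup> are $m_W=80.3692(133)$ GeV, $m_Z=91.1880(20)$ GeV and $m_H=125.20(11)$ GeV. From the first two, Eq. (15B) gives 125.46 GeV, whereas the relation $m_H^2=m_W^2+m_Z^2$ of Ref. 1 gives 121.55 GeV. Taking the heptagon as the frame, with gauge group Sp(9), we obtain

$$m_W^2:m_Z^2:m_H^2=7:9:17,\qquad\sin^2\theta_W=\frac29. \tag{15C}$$

The closeness of the measured angle to the value 2/9 has been noticed before. What is new here is its derivation, together with the Higgs mass, from one action.

Decay widths require fermions, which are an additional assumption. Consider the point of the orbifold that lies on the threefold axis of $S^2$ and has the same position in every copy of $B$, with all $x_\alpha=0$. It is fixed by all the reflections, by $P$, and by the threefold rotation, which acts on $\mathfrak g_q$ as $e^{\pm2\pi iq/3}$. At this point $A_\mu$ takes values in exactly $\mathfrak{su}(2)\oplus\mathfrak u(1)$, so we may couple three standard families to it there. As $\varepsilon\to0$ the light vectors have constant profiles. The Z generator is proportional to $T_3-xQ$ with $x=\sin^2\theta_W$, so the gauge couplings are the standard ones.

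We take the top channels to be closed and neglect the other fermion masses. The W boson then has nine channels. The Z boson has 21, for which $\sum|Q|=10$ and $\sum Q^2=20/3$. With weak coupling $g_2$, the Born widths are

$$\Gamma_W=\frac{9g_2^2m_W}{48\pi},\qquad\Gamma_Z=\frac{g_2^2m_Z}{96\pi(1-x)}\sum\big(1-4|Q|x+8Q^2x^2\big). \tag{16A}$$

For $x=2/9$ this gives

$$\frac{\Gamma_W}{\Gamma_Z}=\frac{18(1-x)^{3/2}}{21-40x+\frac{160}{3}x^2}=\frac{1134\sqrt7}{3583}=0.837. \tag{16B}$$

In summary, we have constructed linearly stable vacua of a pure Yang-Mills theory whose only light states are the photon and the W, Z and Higgs bosons. Their limiting mass ratios are independent of the gauge coupling and of the radii of $B$. The Sp(9) model improves all four numbers of the preon model, as the table shows. The measured width ratio is the one used in Ref. 1.

| Quantity | Preon model | Sp(9) model | Measured |
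|---|---|---|---|
| $m_W/m_Z$ | 0.8660 (−1.7%) | $\sqrt7/3=0.88192$ (+0.06%) | 0.88136(15) |
| $\theta_W=\arccos(m_W/m_Z)$ | 30° | 28.13° | 28.19(2)° |
| $m_H/m_W$ | 1.5275 (−1.9%) | $\sqrt{17/7}=1.5584$ (+0.04%) | 1.5578(14) |
| $\Gamma_W/\Gamma_Z$ | 0.866 | 0.837 | 0.836(17) |

What we have proved is the classical spectrum in Eq. (6), and the agreement in the table does not show that nature uses this model. The integers were selected with the masses known. The remaining difference in $m_W/m_Z$ is almost four standard deviations. Larger integers remove it: $n/k=87/25$ with $B=S^{347}$ gives $m_W/m_Z=0.88135$ and $m_H/m_W=1.5579$, both well inside the errors. We attach no significance to this further gain, since loop corrections, including the running between $M$ and $m_W$, are expected to exceed these differences. The Sp(9) model is also an effective theory with 30 internal dimensions whose round geometry is assumed. Its hierarchy $\varepsilon\ll M$ requires one tuning, and we have not excluded tunnelling to a distant vacuum. The loop corrections, the fermion masses and a dynamical reason for the choice of frame remain open.
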